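\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\renewcommand{\theconjecture}{\Alph{conjecture}}

\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hol}{Hol}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\POm}{\mathrm{P}\Omega}

\title[Sylow synchronization for odd primes]{Sylow synchronization for odd primes\\ in all finite groups}
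\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20D20, 20D05}
\keywords{Sylow subgroups, nilpotent subgroups, simple groups, synchronization}

\begin{document}

\begin{abstract}
Let $G$ be an arbitrary finite group and let $P_i,Q_i,R_i$ be Sylow $p_i$-subgroups, for distinct odd primes $p_1,\ldots,p_n$. We prove that some $x\in G$ satisfies $P_i\cap Q_i^x\subseteq R_i$ for all $i$. This settles, in a stronger form, the synchronization conjecture of Lisi and Sabatini for the odd primes. The key step is that minimal Sylow intersections for distinct odd primes centralize each other. We apply the result to intersections of nilpotent subgroups.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about making Sylow intersections small for several primes at once, in a finite group on which no assumption is made.

Let $G$ be a finite group and $P,R\in\Syl_p(G)$. We call $P\cap R$ a \emph{minimal $p$-intersection} if it is inclusion-minimal in $\{P\cap P^g:g\in G\}$. Following \cite{LS25}, $G$ has $(*)_p$ if $O_p(G)$ is the intersection of two Sylow $p$-subgroups. In that case $O_p(G)$ is the only minimal $p$-intersection. In general the minimal intersections are not normal. The following is \cite[Conj.~A]{LS25}, and Problem 21.26 in the Kourovka Notebook.

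\begin{conjecture}[Lisi--Sabatini]\label{conj}
If $P_1,\ldots,P_n$ are Sylow subgroups of $G$ for distinct primes, then there is $x\in G$ such that every $P_i\cap P_i^x$ is a minimal intersection.
\end{conjecture}

Lisi and Sabatini proved this for groups of order $p^aq^b$, for metanilpotent groups of odd order, and for large symmetric and alternating groups. Burness and Huang \cite{BH25} proved it for the non-alternating simple groups. Huang, Lisi, Rizzoli and Sabatini \cite{HLRS26} then dealt with all symmetric and alternating groups, and with the solvable groups whose quotients all have $(*)_p$ for all $p$. Our main result applies to every finite group.

\begin{theorem}\label{thMain}
Let $G$ be a finite group, let $p_1,\ldots,p_n$ be distinct odd primes, and let $P_i,Q_i,R_i\in\Syl_{p_i}(G)$. Then there exists $x\in G$ such that
$$P_i\cap Q_i^x\>\subseteq\> P_i\cap R_i\qquad\text{for all }i.$$
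\end{theorem}

So the minimal intersections can even be prescribed in advance. Taking $Q_i=P_i$ and a suitable $R_i$ gives:

\begin{corollary}
Conjecture \ref{conj} holds in every finite group when the primes are odd. Moreover $x$ can be chosen so that each $P_i\cap P_i^x$ has the least possible order.
\end{corollary}

We do not treat the prime $2$, so this is not a proof of the whole of Conjecture \ref{conj}. It shows that any counterexample has to involve a Sylow $2$-subgroup.

The conjecture was motivated by the problem of pushing the intersection of two nilpotent subgroups into the Fitting subgroup $F(G)$. For groups of odd order this is \cite[Conj.~C]{LS25}, proved in \cite{HLRS26}. We can now remove the condition on the ambient group.

\begin{corollary}\label{corNilp}
Let $H$ and $K$ be nilpotent subgroups of a finite group $G$, and suppose that $d=(|H|,|K|)$ is odd. If $G$ has $(*)_p$ for each Mersenne prime $p$ dividing $d$, then $H\cap K^x\subseteq F(G)$ for some $x\in G$.
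\end{corollary}

The condition on Mersenne primes is needed already for the Sylow $3$-subgroups of $\Alt(4)\wr C_3$.

Let $M_p(G)$ be the subgroup generated by all minimal $p$-intersections. It is the normal closure of the subgroup $\mathrm{Min}_G(P,P)$ considered by Zenkov \cite{Zen16}, and it need not be a $p$-group. The next theorem extends the familiar identity $[O_p(G),O_q(G)]=1$.

\begin{theorem}\label{thComm}
If $G$ is a finite group and $p,q$ are distinct odd primes, then $$[M_p(G),M_q(G)]=1.$$
\end{theorem}

This is false for the prime $2$. In $G=\mathbb F_3^2\rtimes D_8$ the minimal $2$-intersections have order $2$ and do not centralize $O_3(G)$.

The proof of Theorem \ref{thMain} descends along a normal series, as in \cite{HLRS26}. Theorem \ref{thComm} guarantees that the intersections obtained in a quotient generate a nilpotent group, even when they are not normal. A colouring argument then handles abelian and nonabelian chief factors together. What it requires of the simple groups is proved in Section \ref{sec4}, using the classification and the main inequality of \cite{BH25}.

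\section{Minimal intersections and regular points}

\subsection{Passing to quotients}

Groups are finite throughout. Let $N\unlhd G$ and $P,R\in\Syl_p(G)$. We often use two elementary facts.
\begin{itemize}
\item If $N\leqslant K\leqslant PN$, then $K=(P\cap K)N$, so $P\cap K\in\Syl_p(K)$ and $N$ is transitive on $\Syl_p(K)$.
\item If $K=PN\cap RN$, then
\begin{equation}\label{eqK}
P\cap R^x=(P\cap K)\cap(R\cap K)^x\qquad\text{for all }x\in N.
\end{equation}
\end{itemize}

\begin{lemma}\label{lemLift}
Let $\ov G=G/N$. Every minimal $p$-intersection of $G$ can be written as $P\cap R$, where $\ov P\cap\ov R$ is a minimal $p$-intersection of $\ov G$. In particular $\ov{M_p(G)}\subseteq M_p(\ov G)$.
\end{lemma}
\begin{proof}
Let $D=P\cap S$ be minimal. Choose $R\in\Syl_p(G)$ such that $\ov P\cap\ov R$ is minimal and contained in $\ov S$. Then $K=PN\cap RN\subseteq SN$, so $(R\cap K)^x=S\cap K$ for some $x\in N$. By \eqref{eqK} we have $P\cap R^x\subseteq D$. Equality holds by minimality, and $\ov{R^x}=\ov R$.
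\end{proof}

We call a point \emph{regular} for a group action if its stabilizer is the kernel of the action. Let $P,Q\in\Syl_p(G)$ with $PN=QN$. The $p$-group
$$E(P,Q)=\{(b,a)\in Q\times P: bN=aN\}$$
acts on $N$ by $x\mapsto b^{-1}xa=(b^{-1}a)x^a$. It acts through the holomorph $\Hol(N)$, the group of permutations of $N$ generated by translations and automorphisms. The stabilizer of $x$ projects isomorphically onto $P\cap Q^x$, and every element of the kernel has the form $(a,a)$ with $a\in C_P(N)$. Since $C_P(N)\unlhd PN$, we obtain
\begin{equation}\label{eqReg}
x\text{ is regular for }E(P,Q)\quad\Longrightarrow\quad P\cap Q^x\subseteq C_P(N)\subseteq O_p(PN).
\end{equation}

\subsection{Ample sets}

Let $\pi$ be a non-empty set of odd primes. For each $p\in\pi$, let $E_p$ be a $p$-group, possibly trivial, acting on a finite set $\Omega$. For $\Delta\subseteq\Omega$, let $\Gamma$ be the set of points of $\Delta$ that are regular for all the $E_p$. We say that $\Delta$ is \emph{ample} if, for each $p\in\pi$, the set $\Gamma$ meets at least two $E_p$-orbits.

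Colouring coordinates by orbits is a classical way to find regular orbits of wreath products (see \cite{Glu83,Pas66}). The next lemma does it for several primes simultaneously.

\begin{lemma}\label{lemProd}
Let the $E_p$ act on $\Omega_1\times\cdots\times\Omega_k$, permuting the factors, and suppose that their images in $\Sym(k)$ commute pairwise. Let $E_{p,j}$ be the stabilizer of $j$ in $E_p$. If each $\Delta_j\subseteq\Omega_j$ is ample for $(E_{p,j})_{p\in\pi}$, then $\Delta_1\times\cdots\times\Delta_k$ is ample for $(E_p)_{p\in\pi}$.
\end{lemma}
\begin{proof}
We use induction on $k$, and assume $k>1$. The images generate a nilpotent group $H\leqslant\Sym(k)$ of odd order. If $H$ is intransitive, split $\{1,\ldots,k\}$ into $m=2$ invariant parts. If $H$ is transitive, a maximal subgroup containing a point stabilizer is normal of prime index $m\geq3$, and its orbits give $m$ parts that $H$ permutes cyclically.

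Let $E_p^0$ be the subgroup of $E_p$ fixing every part. Then $E_p^0=E_p$ unless $p=m$, and $E_{p,j}\subseteq E_p^0$. Let $\Omega^{(i)}$ and $\Delta^{(i)}$ be the products over the $i$-th part, and let $\Gamma_i\subseteq\Delta^{(i)}$ be the set of points regular for all $E_p^0$. By induction $\Gamma_i$ meets two $E_p^0$-orbits for each $p$. Every point of $\Gamma_1\times\cdots\times\Gamma_m$ is regular for all $E_p^0$. In the intransitive case we finish by varying the first coordinate.

In the transitive case, colour the points of the disjoint union of the $\Omega^{(i)}$ by their $E_m$-orbits. Within one $\Omega^{(i)}$ the colour classes are the $E_m^0$-orbits, so each $\Gamma_i$ contains two colours. Fix $x_i\in\Gamma_i$ for $i\geq2$, with $x_2$ and $x_3$ of different colours. An element of $E_m\setminus E_m^0$ can only fix monochromatic tuples. Hence $(x_1,x_2,\ldots,x_m)$ is regular for all $E_p$, for every $x_1\in\Gamma_1$.

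Given $p\in\pi$, take two values of $x_1$ in different $E_p^0$-orbits. The resulting tuples lie in different $E_p$-orbits. This is clear if $p\neq m$, and if $p=m$ their multisets of colours differ.
\end{proof}

\subsection{Chief factors}

The following is close to \cite[Prop.~2.3]{HLRS26}, which is proved there by a determinant argument. We deduce the form we need from Lemma \ref{lemProd}.

\begin{lemma}\label{lemMod}
Let $H$ be a nilpotent group of odd order, acting faithfully and irreducibly on a finite vector space $V$. Suppose that $|V|$ is odd, or $|H|$ has at least two prime divisors, or $H$ is a $p$-group with $p$ not Mersenne. For each prime $p$ dividing $|H|$, let $E_p$ be a $p$-group of affine maps of $V$ with linear part $O_p(H)$. Then some point of $V$ is regular for all the $E_p$.
\end{lemma}
\begin{proof}
Assume $H\neq1$, and note that $(|H|,|V|)=1$. Write $V=W_1\oplus\cdots\oplus W_k$, where the $W_j$ are non-zero $Z(H)$-invariant subspaces permuted by $H$ and $k$ is maximal. Fix $W=W_j$, and let $C$ be the irreducible group induced on $W$ by its stabilizer.

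If $C$ were not cyclic, then being nilpotent of odd order it would have a normal subgroup $C_p\times C_p$. The homogeneous components of this subgroup would refine the decomposition. So $C$ is cyclic and acts semiregularly on $W\setminus\{0\}$. As $Z(H)$ is faithful on $W$, the orders $|C|$ and $|H|$ have the same prime divisors, say $\omega$ of them.

By coprimality $E_{p,j}$ fixes a point of $W$. All the other points lie in regular orbits, of length $|C|_p$. So $W$ is ample provided that $|W|>\omega+|C|_p$ for each $p$.
\begin{itemize}
\item If $|W|$ is odd, then $|W|>2|C|\geq\omega+|C|$.
\item If $\omega\geq2$, then $|W|>|C|\geq\omega+|C|_p$.
\item If $|W|=2^a$ and $|C|=p^b$, the inequality fails only when $2^a-1=p^b$, which forces $p$ to be Mersenne.
\end{itemize}
Now apply Lemma \ref{lemProd}.
\end{proof}

We postpone the proof of the nonabelian analogue to Section \ref{sec4}.

\begin{proposition}\label{propSimple}
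Each nonabelian simple group $T$ satisfies one of the following.
\begin{itemize}
\item[(i)] $T$ is ample for every family $(E_p)$ of $p$-subgroups of $\Hol(T)$ with $p\geq3$.
\item[(ii)] Each right coset of each Sylow $3$-subgroup of $T$ is ample for every such family with $p\geq5$.
\end{itemize}
\end{proposition}

The second alternative cannot be avoided, because $\POm_8^+(3).3$ does not have $(*)_3$ \cite{Zen96}.

\begin{lemma}\label{lemNonab}
Let $N\unlhd G$ be a direct power of a nonabelian simple group $T$, and let $\pi$ be a set of odd primes. For $p\in\pi$ let $P_p,Q_p,R_p\in\Syl_p(G)$ satisfy $P_pN=Q_pN=R_pN$, and suppose that the groups $P_pN/N$ commute pairwise. Then there is $x\in N$ such that, for each $p\in\pi$, either $x$ is regular for $E(P_p,Q_p)$, or $p=3$ and $Q_3^x=R_3$.
\end{lemma}
\begin{proof}
The group $E(P_p,Q_p)$ permutes the simple factors $T_j$ as $P_pN/N$ does, and the stabilizer of $j$ induces a $p$-subgroup of $\Hol(T_j)$. If Proposition \ref{propSimple}(i) holds, apply Lemma \ref{lemProd} with $\Delta_j=T_j$.

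Otherwise apply it to $\pi\setminus\{3\}$, if this is non-empty, and to a right coset of a Sylow $3$-subgroup of $N$. Such a coset is a product of cosets as in (ii). When $3\in\pi$ we use the coset $(Q_3\cap N)y$, where $y\in N$ and $Q_3^y=R_3$. All of its elements conjugate $Q_3$ to $R_3$.
\end{proof}

\section{Theorems \ref{thMain} and \ref{thComm}}

\begin{lemma}\label{lemCent}
Let $p$ be odd and let $N$ be a minimal normal subgroup of $G$ that is not a $p$-group. Then $M_p(G)$ centralizes $N$ in each of these cases:
\begin{itemize}
\item[(i)] $N$ is nonabelian and $p\neq3$;
\item[(ii)] $N$ is abelian, and $|N|$ is odd or $p$ is not Mersenne;
\item[(iii)] $N$ is a $2$-group, and for some odd prime $q\neq p$ we have $[M_q(G),N]\neq1$ and $[M_p(G/N),M_q(G/N)]=1$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $D=P\cap R$ be a minimal $p$-intersection, written as in Lemma \ref{lemLift}. Put $K=PN\cap RN$ and $A=P\cap K$, so that $K/N\subseteq M_p(G/N)$.

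It suffices to find $x\in N$ regular for $E(A,A)$. Indeed, choose $u\in N$ with $(R\cap K)^u=A^x$. Then \eqref{eqK} and \eqref{eqReg} give
$$P\cap R^u=A\cap A^x\subseteq C_A(N)\subseteq O_p(K)\subseteq D.$$
By minimality $D=C_A(N)$, as required.

In case (i) the element $x$ is given by Lemma \ref{lemNonab}, applied in $K$. In the other cases $E(A,A)$ acts as $A$ does by conjugation, and $N$ is a completely reducible $A$-module. In case (ii), Lemma \ref{lemMod} gives a regular vector in each irreducible summand, and we take their sum.

In case (iii), let $M=M_q(G)$. By Lemma \ref{lemLift} the actions of $A$ and $M$ on $N$ commute, and $C_N(M)=1$ by the minimality of $N$. Let $W$ be a homogeneous component of $N$ for $A$ on which $A$ acts non-trivially. Then $M$ normalizes $W$ and acts non-trivially on it. Since $M$ is generated by $q$-elements, some $q$-element $y\in M$ acts non-trivially on $W$. Choose an irreducible $\langle A,y\rangle$-submodule $U\subseteq W$ on which $y$ is non-trivial. We have $C_A(U)=C_A(W)$, so the nilpotent group induced on $U$ has order divisible by $pq$. Lemma \ref{lemMod} gives $w\in U$ with $C_A(w)=C_A(W)$. The sum of these vectors is regular for $A$.
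\end{proof}

\begin{proof}[Proof of Theorem \ref{thComm}]
We use induction on $|G|$. Let $N$ be a minimal normal subgroup. By induction and Lemma \ref{lemLift}, $[M_p(G),M_q(G)]\subseteq N$. By Lemma \ref{lemCent}, after exchanging $p$ and $q$ if necessary, $N$ is not a $p$-group and $M_p(G)$ centralizes $N$.

For $g\in M_q(G)$ and $y,z\in M_p(G)$ we now have
$$[yz,g]=[y,g]^z[z,g]=[y,g][z,g].$$
So $y\mapsto[y,g]$ is a homomorphism from $M_p(G)$ to $N\cap M_p(G)\subseteq Z(N)$, which is a $p'$-group. It is trivial because $M_p(G)$ is generated by $p$-elements.
\end{proof}

For the induction we prove a relative statement. Theorem \ref{thMain} is the case $N=G$.

\begin{theorem}\label{thRel}
Let $N\unlhd G$ and let $\pi$ be a set of odd primes. For $p\in\pi$ let $P_p,Q_p,R_p\in\Syl_p(G)$ satisfy $P_pN=Q_pN=R_pN$, and suppose that the groups $P_pN/N$ commute pairwise. Then there is $x\in N$ such that $P_p\cap Q_p^x\subseteq R_p$ for all $p\in\pi$.
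\end{theorem}
\begin{proof}
We use induction on $|N|$, the case $N=1$ being trivial. We may assume that $G$ is generated by $N$ and the $P_p$, so that $G/N$ is nilpotent of odd order.

Suppose first that $N$ is a minimal normal subgroup. If $N$ is nonabelian, we are done by Lemma \ref{lemNonab} and \eqref{eqReg}, since $O_p(P_pN)\subseteq R_p$. Let $N$ be abelian. If $P_p$ centralizes $N$, then $P_p=Q_p=R_p$ and this prime imposes no condition. If exactly one prime $p$ remains, choose $x\in N$ with $Q_p^x=R_p$. If at least two remain, apply Lemma \ref{lemMod} to $G/C_G(N)$ and the affine groups induced by the $E(P_p,Q_p)$, and conclude by \eqref{eqReg}.

Now let $L\unlhd G$ with $1<L<N$, and write $\ov G=G/L$. Choose $S_p\in\Syl_p(G)$ such that $\ov P_p\cap\ov S_p$ is a minimal $p$-intersection contained in $\ov R_p$. Since $G/N$ is nilpotent, $S_pN=P_pN$. By induction there is $y\in N$ such that $\ov{P_p}\cap\ov{Q_p^y}\subseteq\ov S_p$ for all $p$. Put
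$$K_p=P_pL\cap Q_p^yL.$$
By minimality $\ov K_p=\ov P_p\cap\ov S_p$. Hence $K_p\subseteq R_pL$, and the groups $\ov K_p$ commute pairwise by Theorem \ref{thComm}.

Let $K$ be the subgroup generated by the $K_p$. Then $P_p\cap K_p$, $Q_p^y\cap K_p$ and $R_p\cap K_p$ are Sylow $p$-subgroups of $K$, and each has product $K_p$ with $L$. By induction, applied to $L\unlhd K$, there is $z\in L$ with
$$(P_p\cap K_p)\cap(Q_p^y\cap K_p)^z\subseteq R_p\qquad\text{for all }p.$$
By \eqref{eqK} the left side is $P_p\cap Q_p^{yz}$, so $x=yz$ works.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corNilp}]
If $p$ is odd and not Mersenne, then $G$ has $(*)_p$. This is due to Zenkov \cite{Zen96}, and it also follows from Lemma \ref{lemCent}, as we now check. Let $N$ be a minimal normal subgroup and $M=M_p(G)$. By induction $M/(M\cap N)$ is a $p$-group. Either $N$ is a $p$-group or $M\cap N\subseteq Z(M)$. So $M$ is nilpotent and generated by $p$-elements, and $M=O_p(G)$.

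For each prime $p$ dividing $d$, choose Sylow subgroups $P_p\supseteq O_p(H)$ and $Q_p\supseteq O_p(K)$, and $R_p$ with $P_p\cap R_p=O_p(G)$. With $x$ as in Theorem \ref{thMain}, every Sylow subgroup of $H\cap K^x$ lies in $F(G)$.
\end{proof}

\section{Simple groups}\label{sec4}

In this section we prove Proposition \ref{propSimple}. Let $T$ be a nonabelian simple group. For an odd prime $p$ and $P\in\Syl_p(\Aut T)$, set
$$\beta_p=\mathrm{Prob}_{t\in T}(P\cap P^t\neq1),\qquad s_p=\frac{|P|\,|P\cap T|}{|T|}.$$
The group $E(P,P)$ is faithful on $T$, and by its order it is a Sylow $p$-subgroup of $\Hol(T)$. So any $p$-subgroup of $\Hol(T)$ has at most $\beta_p|T|$ non-regular points, and its orbits have length at most $s_p|T|$. Therefore (i) holds whenever
\begin{equation}\label{eqGoal}
\sum_{p\text{ odd}}\beta_p+\max_{p\text{ odd}}s_p<1.
\end{equation}
To estimate $\beta_p$ we use the union bound, as in \cite{LSh99,BH25}:
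\begin{equation}\label{eqUnion}
\beta_p\leq\sum_{\langle x\rangle}\frac{|x^T\cap P|}{|x^T|},
\end{equation}
where $\langle x\rangle$ runs over the subgroups of order $p$ in $P$. Data on individual groups come from \cite{ATLAS}, or from the standard centralizer formulas \cite[Ch.~3]{BG16}.

\subsection{Ten small groups}\label{subTen}

Suppose that $\Out(T)$ is a $\{2,3\}$-group. For $p\geq5$, a Sylow $p$-subgroup of $\Hol(T)$ consists of the maps $x\mapsto b^{-1}xa$ with $a\in A$ and $b\in B$, for some $A,B\in\Syl_p(T)$. Let $k_p$ be the number of subgroups of order $p$ in $A$, and let $\kappa=\sum_{p\geq5}k_p^2$. Let $\nu$ be an upper bound for $|N_T(X)|_3$, where $X$ runs over the subgroups of prime order at least $5$.

Let $U\in\Syl_3(T)$. The elements conjugating $X\leqslant B$ to a given subgroup of $A$ form a right coset of $N_T(X)$, if there are any, and this coset meets $Ut$ in at most $\nu$ points. So at most $\kappa\nu$ points of $Ut$ fail to be regular for some $p\geq5$. Also $|BxA\cap Ut|\leq|A|$, since each right coset of $B$ meets $Ut$ at most once. Hence (ii) holds if $\kappa\nu+\max_{p\geq5}|T|_p<|T|_3$. This settles the following groups.

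{\small
$$\begin{array}{l|cccccccccc}
T&\rL_2(8)&\rL_3(3)&\rU_3(3)&\rU_3(8)&\rU_6(2)&\rU_9(2)&G_2(3)&\Omega_8^+(2)&\POm_8^+(3)&J_3\\ \hline
\kappa&1&1&1&2&3&41&2&37&38&3\\
\nu&1&3&3&3&3&3^5&3&3&9&9\\
\max|T|_p&7&13&7&19&11&43&13&25&25&19\\
|T|_3&9&27&27&81&3^6&3^{11}&3^6&3^5&3^{12}&3^5
\end{array}$$}

We exclude these groups from now on, and prove \eqref{eqGoal} for all the others.

\subsection{Alternating groups}

Let $T=\Alt(n)$. For $n=5$ and $n=6$ the left side of \eqref{eqGoal} is $\frac1{10}+\frac16+\frac5{12}$ and $\frac1{10}+\frac1{36}+\frac9{40}$ respectively. Let $n\geq7$. Since $T$ is transitive on $\Syl_p(\Sym(n))$, we can compute $\beta_p$ in $\Sym(n)$.

Put $m=\lfloor n/p\rfloor$. The support of an element of $P$ is a union of some of the $m$ blocks of size $p$. Let $g_k$ be the number of fixed-point-free elements of order $p$ in a Sylow $p$-subgroup of $\Sym(pk)$. Then $P$ has at most $\binom mkg_k$ elements of cycle type $p^k$, and \eqref{eqUnion} gives
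$$\beta_p\leq\sum_{k=1}^m\frac{\binom mk^2}{\binom n{pk}}\,y_k,\qquad y_k=\frac{g_k^2\,p^k\,k!}{(p-1)\,(pk)!}.$$
The coefficient of $y_k$ is at most $1$, because $\binom n{pk}\geq\binom mk^p$.

For $p=3$ the first term is at most $4/35$. From $g_2=4$, $g_3=26$ and $g_4\leq3^5$ we get $y_2=0.2$, $y_3<0.151$ and $y_4<0.12$. For $k\geq5$ we have $y_k\leq81^kk!/(6\,(3k)!)$, and these terms add up to less than $0.06$. So $\beta_3<0.65$.

For $p\geq5$ we have $y_1=1/(p-2)!$ and $g_k\leq p^{5k/4}$, which gives $\sum_{p\geq5}\beta_p<0.176+0.012$. Finally $s_p=2((n!)_p)^2/n!<0.04$, and \eqref{eqGoal} follows.

\subsection{Sporadic groups and small fields}\label{subBH}

Let $\beta_2^*$ be the probability that two random Sylow $2$-subgroups of $T$ intersect non-trivially. We use the following result, whose proof involves machine computation.

\begin{theorem}[Burness--Huang {\cite[Sec.~3--5]{BH25}}]
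Suppose that $T$ is neither alternating nor $\rU_4(2)$. Then the sum, over all primes $p$, of the probabilities that two random Sylow $p$-subgroups of $T$ intersect non-trivially is less than $1$.
\end{theorem}

So for these groups \eqref{eqGoal} holds if $\Out(T)$ is a $2$-group and $s_p=|T|_p^2/|T|\leq\beta_2^*$ for all odd $p$.

Let $T$ be sporadic or ${}^2F_4(2)'$. If an involution $z$ has $j$ conjugates in a Sylow $2$-subgroup, then $\beta_2^*\geq j/|z^T|$. It is therefore enough to have $j\,|C_T(z)|\geq|T|_p^2$ for all odd $p$. Glauberman's $Z^*$-theorem gives $j\geq2$. For $z$ with largest centralizer this suffices, except for $J_3$ (already treated) and the groups below. For these we count conjugates of $z$ in the indicated subgroup.

{\small
$$\begin{array}{l|cccccccc}
T&M_{11}&M_{12}&J_1&HS&McL&Ly&Th&Fi_{24}'\\ \hline
\text{subgroup}&SD_{16}&SD_{16}<M_{11}&2^3&2^4<M_{22}&2^4&2^4&2_+^{1+8}&2^{11}\\
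j\geq&5&5&7&15&15&15&271&276\\
|C_T(z)|\geq&48&192&120&7680&40320&11!&9\cdot10^7&2\cdot10^{14}\\
\max|T|_p&11&27&19&125&3^6&5^6&3^{10}&3^{16}
\end{array}$$}

From now on $T$ is of Lie type over $\mathbb F_q$, where $q=r^f$ with $r$ prime, and $T$ is not one of the groups treated so far. We view $\rL_3(2)$ as $\rL_2(7)$ and $\rU_4(2)$ as $\PSp_4(3)$.

Suppose that $q\in\{2,4\}$ and $\Out(T)$ is a $2$-group. By the Bruhat decomposition, two Sylow $2$-subgroups intersect trivially only if the corresponding chambers are opposite. A panel of the building has at most $q^3+1$ chambers, and they are not all opposite to a given chamber. So $\beta_2^*\geq1/65$. The order formulas give $s_p<1/65$, the largest value being $625/62400$ for $\rU_3(4)$. This settles these groups as well.

\subsection{The remaining groups of Lie type}

Let $\ell$ be the untwisted rank, and put
$$\theta=\sum_{p\neq2,r}\beta_p+\max_{p\neq2,r}s_p,\qquad
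\tau=\begin{cases}1&\text{if }r=2,\\ \frac12(1-1/q)^\ell&\text{if }r>2.\end{cases}$$

\begin{lemma}
If $\theta<\tau$, then \eqref{eqGoal} holds.
\end{lemma}
\begin{proof}
We may assume $r$ odd, and it suffices to show that $1-\beta_r-s_r\geq\tau$. Let $UH$ be a Borel subgroup of $T$, with unipotent radical $U$ and Cartan subgroup $H$. By the order formulas the big cell has density $\delta=|H||U|^2/|T|\geq(1-1/q)^\ell$.

A Sylow $r$-subgroup of $\Aut T$ is $P=U\Phi$, where $\Phi$ is an $r$-group of standard field and graph automorphisms. As $r\nmid|H|$, the longest element of the Weyl group has a representative $w$ fixed by $\Phi$. For $h\in H$, opposite Borel subgroups meet in $H$, so
$$P\cap P^{wh}=\Phi\cap\Phi^h=C_\Phi(h).$$
Let $\rho$ be the proportion of $h\in H$ with $C_\Phi(h)=1$. Then $1-\beta_r\geq\delta\rho$ and $s_r=\delta|\Phi|/|H|$. So we need $\rho-|\Phi|/|H|\geq1/2$.

If $\Phi=1$, this holds because $|H|\geq2$. Otherwise, each element of order $r$ in $\Phi$ has centralizer of index at least $13$ in $H$. For a field or graph-field automorphism, the index is at least $(q-1)/(q^{1/r}-1)$. For a graph automorphism it is $(q-1)^2/4$ in type $D_4$, where $q\geq9$, and $q^2+q+1$ in type ${}^3D_4$.

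If $\Phi$ is cyclic, then $\rho\geq12/13$ and $|\Phi|/|H|\leq3/13$. If not, then $T=\POm_8^+(q)$ with $q\geq27$, and $\Phi$ has four subgroups of order $3$. In this case $\rho\geq9/13$ and $|\Phi|/|H|<1/100$.
\end{proof}

It remains to prove $\theta<\tau$. We recall some standard facts \cite[Sec.~2.5, 4.2, 4.7--4.10]{GLS98}. Let $T^*$ be the group of inner-diagonal automorphisms, $f'$ the odd part of $|\Aut T:T^*|$, and $\iota=(2,q-1)$. Let $p\neq2,r$ and $P_0=P\cap T^*$.
\begin{itemize}
\item If $x\in P_0$ has order $p$, then $x$ is semisimple and $x^T=x^{T^*}$.
\item An element of order $p$ in $P\setminus P_0$ is a field automorphism, or a graph or graph-field automorphism in type $D_4$ or ${}^3D_4$. Its centralizer is a group over $\mathbb F_{q^{1/p}}$, or has order at most $|G_2(q)|$.
\item The group $P/P_0$ has $k\leq1$ subgroups of order $p$, except that $k=4$ is possible in type $D_4$.
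\end{itemize}
At most $k|P_0|$ subgroups of order $p$ lie outside $P_0$, and $|x^T\cap P|\leq|P_0|$ for all $x\in P$. So these subgroups contribute at most $k|P_0|^2/\min|x^T|$ to \eqref{eqUnion}. Also $s_p\leq f'|P_0|^2/|T|$.

First let $T=\rL_2(q)$, so that $q=7$ or $q\geq11$. At most $q/4$ odd primes divide $q^2-1$, and for each of them the subgroup of order $p$ in $P_0$ contributes at most $2/(q(q-1))$. If $q=q_0^p$, then $|P_0|\leq p(q_0+1)$, and the field automorphisms of order $p$ contribute at most $p^2(q_0+1)^2/q_0^{3p-3}$. These terms add up to less than $0.12$, as $q_0\geq4$ when $p=3$. Finally $s_p\leq f'(q+1)/(\iota q(q-1))<0.17$. Thus $\theta<\frac1{12}+0.12+0.17<\frac37\leq\tau$.

Next we isolate the smallest classes in $\rL_n^\eps(q)$, for $n\geq3$. Here $P_0$ is the image of a wreath product $C_c\wr\Pi$ with $\Pi\in\Syl_p(\Sym(m))$. If $d$ is the order of $\eps q$ modulo $p$, then $m=\lfloor n/d\rfloor$ and $c=(q^d-\eps^d)_p$ \cite{Wei55}. For $x\in P_0$ of order $p$, let $\nu(x)$ be the codimension of the largest eigenspace of a lift of $x$. Call $x$ \emph{special} if $\nu(x)=1$, or if $q=2$ and $\nu(x)=2$. Let $\lambda$ be the total contribution of the special elements to \eqref{eqUnion}, over all $p$, and set $\lambda=0$ for the other families.

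If $q\geq3$, special elements are diagonal and occur only when $p$ divides $q-\eps$, that is, for at most $q/2$ primes. They generate $n$ subgroups, each has $n$ conjugates in $P_0$, and $|x^T|>q^{2n-2}/2$. So $\lambda\leq n^2q^{3-2n}$.

If $q=2$, the remaining groups are $\rU_n(2)$ with $3\mid n$ and $n\geq12$. The special elements have order $3$. There are $2n^2$ diagonal ones and $6n$ involving a single $3$-cycle, and $|x^T|>2^{2n-3}$. So $\lambda\leq9n^4/2^{2n-2}$.

Let $\alpha=\sum|P_0|^2$, the sum being over the primes $p\neq2,r$ dividing $|\Aut T|$. Let $b$ be a lower bound for $|x^T|$, where $x\in P_0$ is a non-special element of order $p$. Let $b'$ be a lower bound for $|x^T|/k$, where $x\in P\setminus P_0$ has order $p$. Then \eqref{eqUnion} gives
\begin{equation}\label{eqMaster}
\theta\leq\lambda+\alpha\left(\frac1{2b}+\frac1{b'}+\frac{f'}{|T|}\right),
\end{equation}
and the term $1/b'$ is omitted if $f'=1$. Table \ref{tab} gives values of $b$ and $b'$, and a number $\alpha_0$ with $\alpha\leq\alpha_0+f$. The summand $f$ accounts for the primes with $P_0=1$.

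\begin{table}[h]
{\small
$$\begin{array}{llll}\toprule
T&\alpha_0&b&b'\\ \midrule
\rL_3^\eps(q),\ q\geq4&(9\iota^{-4}+1)(q+1)^4&q^6/6&q^{16/3}/4\\
\rL_n^\eps(q),\ n\geq4,\ q\geq3&y^{2n-2}+(n-1)q^{2n}/(q-1)^2&q^{4n-8}/2&6b\\
\PSp_{2\ell}(q),\ \Omega_{2\ell+1}(q),\ \ell\geq2,\ q\geq3&\frac23\ell y^{2\ell}&q^{4\ell-2}/2&6b\\
\POm_{2\ell}^\pm(q),\ \ell\geq4,\ q\geq3&\frac23\ell y^{2\ell}&q^{4\ell-4}/2&6b\\
G_2(q),\ q\geq5&10\iota^{-4}(q+1)^4+2(q^2+q+1)^2&q^6/2&6b\\
\rU_n(2),\ n\geq12&27^{n-1}+n4^n&2^{6n-19}&-\\
{}^3D_4(q)&82(q+1)^4+3(q^2+q+1)^4&q^{18}/2&q^{14}\\
{}^2B_2(q),\ {}^2G_2(q),\ q\geq8&3(q+1)^2&q^4/2&q^{10/3}\\
{}^2F_4(q),\ q\geq8&(3q+3)^8&q^{17}&b\\
F_4(q),\ E_6^\eps(q),\ E_7(q),\ E_8(q)&(3q+3)^{2\ell}&q^{5\ell+1}&b\\ \bottomrule
\end{array}$$}
\caption{Here $y=1.04\,q$ for odd $q$, and $y=\sqrt3\,(q+1)$ for even $q$.}\label{tab}
\end{table}

We explain the column $\alpha_0$. In the linear and unitary groups $|\Pi|\leq3^{(m-1)/2}$. For fixed $d$, the numbers $c$ belonging to different primes are pairwise coprime. For $d=1$ their product divides the odd part of $q-\eps$, and $|P_0|=c^{n-1}|\Pi|$. This gives the first summand. For $d\geq2$ their product divides $(q^d-\eps^d)/(q-\eps)$, so each $d$ contributes at most $q^{2n}/(q-1)^2$. For $n=3$ we use the factors $q+\eps$ and $q^2+\eps q+1$ directly.

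In the symplectic and orthogonal groups, let $e$ be the order of $q^2$ modulo $p$. Then $|P_0|=c^m|\Pi|$, where $m\leq\ell/e$ and $c$ divides the odd part of $q^e\pm1$. Each of the $2\ell$ choices of $e$ and the sign contributes at most $y^{2\ell}/3$.

In the exceptional groups we collect the primes according to the order $e$ of $q$ modulo $p$, and read $|P_0|$ from the order formula. For the last row, there are at most $17$ values of $e$, and each contributes at most $(q+1)^{2\ell}\max_{p>2}|W|_p^2$, where $W$ is the Weyl group.

Now consider $b$. In the linear and unitary groups, a class has dimension at least $\max\{n\nu(x),2\nu(x)(n-\nu(x))\}$. In the other classical groups it has dimension at least $s(4\ell-3s+1)$, or $s(4\ell-3s-1)$ in type $D_\ell$, where $2s$ is the codimension of the fixed space. So the largest centralizers of non-special elements are of the following types, up to twisting:
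\begin{itemize}
\item a maximal torus extended by a group of order at most $3$, in $\rL_3^\eps(q)$;
\item $\GL_2\times\GL_{n-2}$ in the second row, and $\mathrm{GU}_3\times\mathrm{GU}_{n-3}$ in $\rU_n(2)$;
\item $\GL_1\times\mathrm{Sp}_{2\ell-2}$, $\GL_1\times\mathrm{SO}_{2\ell-1}$ or $\GL_1\times\mathrm{SO}_{2\ell-2}$ in the third and fourth rows, and also $\GL_\ell$ in types $C_2$ and $D_4$.
\end{itemize}
In $G_2$, ${}^3D_4$, ${}^2F_4$, $F_4$, $E_6^\eps$, $E_7$ and $E_8$, the largest centralizers have semisimple part $A_2$, $A_2$ or $A_1^3$, $A_2$, $B_3$ or $C_3$, $D_5$, $E_6$ and $E_7$ respectively. In ${}^2B_2$ and ${}^2G_2$ they are tori. Dividing group orders gives $b$, and the centralizers of outer automorphisms recalled above give $b'$.

In rows two to five, \eqref{eqMaster} yields $\theta\leq\lambda+3\alpha/(4b)$. In every row, the ratio of the bound to $\tau$ decreases with the rank, and with $q$ of fixed parity. In the first row one takes the cases $f'=1$ and $f'>1$ separately. It is therefore enough to substitute the smallest parameters not already covered in Sections \ref{subTen}--\ref{subBH}. Apart from the groups listed next, the ratio is below $0.9$. Its largest values, rounded up, are $0.90$ for ${}^3D_4(2)$, $0.84$ for $\rL_6(4)$ and $0.82$ for $G_2(5)$.

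For the remaining groups we compute $\alpha$ from the order of $T^*$.

{\small
$$\begin{array}{l|cccccccc}
T&\rL_3(4)&\rL_3(5)&\rU_3(5)&\rL_3(8)&\rL_4(3)&\rU_4(3)&\rL_4(5)&\rU_4(5)\\
\alpha\leq&803&970&778&7811&194&74&1211&6779\\ \hline
T&\rL_4(8)&\rU_4(8)&\rL_5(3)&\rU_5(3)&\rU_5(4)&\PSp_4(3)&\Omega_8^+(4)&{}^2E_6(2)\\
\alpha\leq&129733&4.8\cdot10^6&14835&3795&9.8\cdot10^6&25&533413&3.5\cdot10^9
\end{array}$$}

With these values, \eqref{eqMaster} again gives $\theta<0.9\,\tau$. This completes the proof of Proposition \ref{propSimple}, and hence of Theorems \ref{thMain} and \ref{thComm}. \qed

\end{document}
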